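\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hs}{\mathbb{H}^{n+1}}
\newcommand{\hn}{\mathbb{H}^{n}}
\newcommand{\gm}{\mathcal{G}_n}
\newcommand{\ts}{\widetilde{S}}
\newcommand{\bg}{\bar{\gamma}}
\newcommand{\bL}{\bar{\Lambda}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\artanh}{artanh}

\title[Asymptotically geodesic hypersurfaces from a pencil]{Asymptotically geodesic hypersurfaces from a pencil of hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

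\begin{abstract}
Han and Jiang showed that every closed arithmetic hyperbolic manifold of type I and dimension at least $3$ contains a sequence of hypersurfaces which are asymptotically geodesic, strongly filling, equidistributing, and not homotopic to totally geodesic ones. Their fundamental groups can be chosen to be arithmetic or non-arithmetic lattices of $\SO(n,1)^\circ$. We give a short proof by carrying out all the surgeries along one fixed codimension-$2$ submanifold. This produces an explicit family $S_t$, indexed by the field of definition, in which $S_t$ is arithmetic exactly when $1+at^2$ is a square, for a fixed coefficient $a$ of the quadratic form.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $n\geq 2$ and $M$ is a closed orientable hyperbolic $(n+1)$-manifold. A \emph{hypersurface} is a smooth immersion into $M$ of a closed, connected, orientable $n$-manifold $S$. Two hypersurfaces are \emph{equivalent} if they are related by homotopies and finite covers. Following Rubinstein--Sageev \cite{RS}, we call $S$ \emph{strongly filling} if any two distinct points of $\partial_\infty\hs$ are separated by the limit set $\partial_\infty\ts$ of some lift $\ts\subset\hs$. A sequence $S_i$ is \emph{asymptotically geodesic} if $\|\sff_{S_i}\|_{L^\infty}\to0$. It \emph{equidistributes} if the normalized volume measures, pushed to the Grassmann bundle $\gm M$ by taking tangent planes, converge weakly to the Liouville probability measure $\mu$.

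Al Assal--Lowe \cite[Question 2]{AL} ask whether, in dimension at least $4$, a hypersurface can have arbitrarily small principal curvatures without being homotopic to a totally geodesic one. The purpose of this paper is to give a simpler proof of the following answer, due to Han--Jiang.

\begin{theorem}[{\cite[Theorem 1.1]{HJ}}]\label{main}
Let $M=\Gamma\backslash\hs$, where $\Gamma<\SO(n+1,1)^\circ$ is a cocompact arithmetic lattice of type I. There are closed hyperbolic $n$-manifolds $S_i$ and pairwise inequivalent $\pi_1$-injective immersions $S_i\to M$ which
\begin{enumerate}
\item are strongly filling, asymptotically geodesic, and not homotopic to totally geodesic hypersurfaces;
\item equidistribute in $\gm M$.
\end{enumerate}
The lattices $\pi_1(S_i)<\SO(n,1)^\circ$ can be chosen all arithmetic, or all non-arithmetic.
\end{theorem}

\begin{cor}[{\cite[Corollary 1.2]{HJ}}]\label{nonrigid}
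For such $\Gamma$, infinitely many arithmetic and infinitely many non-arithmetic cocompact lattices of $\SO(n,1)^\circ$ have an embedding into $\Gamma$ that is not the restriction of a Lie group homomorphism $\SO(n,1)^\circ\to\SO(n+1,1)^\circ$.
\end{cor}

Our criterion for strong filling also shortens the proof of the second theorem of \cite{HJ}, on virtual specialness. We record this in Section~\ref{sec:special}, which is not needed for Theorem~\ref{main}.

\subsection{Outline of the proof}
As in \cite{HJ}, we cut two totally geodesic hypersurfaces that meet at a small angle, and reglue them crosswise. In \cite{HJ} the hypersurfaces are chosen first. The locus of the surgery then changes with $i$, and it has to be brought under control in new finite covers each time.

We choose the locus first. Fix a rational subspace $Y\subset\hs$ of codimension $2$. The rational hyperplanes containing $Y$ form a pencil, and they project to closed hypersurfaces $\Sigma_t$. A single congruence condition makes \emph{the same} collar $[-1,1]\times L$ of a compact quotient $L$ of $Y$ embed in \emph{every} $\Sigma_t$. We join $\Sigma_0$ to $\Sigma_t$ along $L$, call the result $S_t$, and let $t\to0$.

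\begin{itemize}
\item The smoothing perturbs one totally geodesic map of one compact collar. So the curvature tends to $0$ by continuity, and $\pi_1$-injectivity follows.
\item $S_t$ and $\Sigma_t$ differ on a set of bounded volume. So $S_t$ equidistributes, and strong filling follows.
\item A lift of $S_t$ contains three codimension-$2$ subspaces that lie in no common hyperplane. So $S_t$ is not homotopic to a totally geodesic hypersurface.
\item The holonomy of $S_t$ has algebraic integer entries in $k(\sqrt{1+at^2})$, where $k$ is the field of definition and $a$ is a coefficient of the quadratic form. It is arithmetic exactly when this field is $k$.
\end{itemize}

Beyond textbook material, we use two results that \cite{HJ} also relies on: the equidistribution of totally geodesic hypersurfaces \cite{MS}, and the commensurability argument of Gromov--Piatetski-Shapiro \cite{GPS}. We do not need the separability and virtual retraction theorems of \cite{BHW}, convex hulls of pleated hypersurfaces, area minimization, simplicial volume, or convergence of limit sets.

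\subsection{Some history and motivation}
For $n=2$, Kahn--Markovi\'c \cite{KM} construct nearly geodesic surfaces in every closed hyperbolic $3$-manifold, and Masters \cite{Ma} cuts and reglues totally geodesic surfaces. In higher dimensions, the surgery is a form of the bending of Johnson--Millson \cite{JM}. Bergeron--Haglund--Wise \cite[Proposition 9.1]{BHW} virtually embed the hybrids of \cite{GPS} in arithmetic lattices one dimension up. The use of small-angle surgery to prove Theorem~\ref{main} is due to Han--Jiang.

Several of our lemmas adapt known ideas. Embedding a hypersurface by a congruence condition, and showing with a reflection that it does not separate, go back to Millson \cite{Mi}. Lemma~\ref{normal} is classical, see \cite{Uh,Ep,ES}. That density of tangent planes leads to strong filling appears in \cite{Han,HJ}. Mila \cite{Mila} computes the trace fields of gluings, where square roots arise in the same way as in Proposition~\ref{arith}.

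\medskip
\noindent\textbf{Outline.} Section~\ref{sec:prelim} sets up the pencil. Section~\ref{sec:nearly} proves two lemmas on hypersurfaces of small curvature. Section~\ref{sec:constr} constructs $S_t$ and proves Theorem~\ref{main} and Corollary~\ref{nonrigid}.

\section{Preliminaries}\label{sec:prelim}
We identify $\gm M$ with $T^1M/\pm1$ by taking unit normals. The first result we quote is the standard case of \cite[Theorem 1.1]{MS} concerning closed orbits of the maximal connected subgroup $\SO(n,1)^\circ$ of $\SO(n+1,1)^\circ$.

\begin{theorem}[Mozes--Shah]\label{MS}
A sequence of closed totally geodesic hypersurfaces of $M$ with pairwise distinct images equidistributes in $\gm M$.
\end{theorem}

\begin{theorem}[{\cite[0.1, 1.6, 1.7]{GPS}}]\label{GPS}
\leavevmode
\begin{enumerate}
\item A compact connected orientable hyperbolic $n$-manifold with nonempty totally geodesic boundary has Zariski dense holonomy in $\SO(n,1)^\circ$.
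\item If two arithmetic lattices of $\SO(n,1)^\circ$ have Zariski dense intersection, then this intersection has finite index in both.
\end{enumerate}
\end{theorem}

\subsection{Arithmetic manifolds}
A general reference is \cite{Mo}. Let $k\subset\R$ be a totally real number field with ring of integers $\OO$. Let $f$ be a quadratic form over $k$ of signature $(n+1,1)$ whose other Galois conjugates are positive definite. Write $\langle\cdot,\cdot\rangle$ for its bilinear form, and take a sheet of $\{f=-1\}$ as $\hs$. A lattice $\Gamma$ is \emph{arithmetic of type I} if, in such a model, it is commensurable with $\SO(f,\OO)$. By Godement's criterion, it is cocompact exactly when $f$ is anisotropic over $k$.

Fix a cocompact $\Gamma$ of type I. We may assume that it is torsion-free: the assertions we prove either concern lifts to $\hs$ or are preserved by pushing forward under a finite orbifold cover. After diagonalizing $f$ and rescaling it by a totally positive number, we have
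\[
f=x_0^2+ax_1^2+q(x_2,\dots,x_{n+1}),\qquad a\in\OO,\quad a>0.
\]
Let $e_0,\dots,e_{n+1}$ be the standard basis, $U=\R e_0\oplus\R e_1$, and $Y=U^\perp\cap\hs$. Let $\rho$ be the reflection $x_0\mapsto-x_0$.

A \emph{level} is a rational integer $m\geq5$ lying in $a\OO$. Put
\[
\Gamma(m)=\{\gamma\in\Gamma\cap\rho\Gamma\rho\cap\SO(f,\OO):\gamma\equiv I \bmod m\}.
\]
This group has finite index in $\Gamma$ and is normalized by $\rho$.

\subsection{A pencil of totally geodesic hypersurfaces}
For $t\in\R$, set
\[
d_t=1+at^2,\qquad u_t=\frac{e_0+te_1}{\sqrt{d_t}},\qquad \nu_t=e_1-ate_0,\qquad P_t=\nu_t^\perp\cap\hs.
\]
Then $u_t,\nu_t$ is an orthogonal basis of $U$ with $f(u_t)=1$, and the $P_t$ are distinct hyperplanes containing $Y$. Given a level $m$ and $t\in k$, define
\begin{align*}
\Lambda_t&=\{\gamma\in\Gamma(m):\gamma\nu_t=\nu_t\}, & \Sigma_t&=\Lambda_t\backslash P_t,\\
C&=\{\gamma\in\Gamma(m):\gamma|_U=\mathrm{id}\}, & L&=C\backslash Y.
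\end{align*}
The subspaces $\nu_t^\perp$ and $U^\perp$ are defined over $k$ and anisotropic. Hence $\Sigma_t$ and $L$ are closed orientable manifolds, $\Sigma_t$ is arithmetic, and $\Sigma_t\to M$ is a totally geodesic hypersurface.

In the basis $u_t,e_2,\dots,e_{n+1}$ of $\nu_t^\perp$, the form is $f_0=x_0^2+q$ for every $t$. This identifies all the $P_t$ with one copy of $\hn$, by isometries fixing $Y$ pointwise. Let $\bg$ be the matrix of $\gamma\in\Lambda_t$ in this basis, with indices $0,2,\dots,n+1$. These matrices form an arithmetic lattice $\bL_t<\SO(f_0,\R)^\circ\cong\SO(n,1)^\circ$.

\begin{lem}\label{entries}
For $\gamma\in\Lambda_t$ and $i,j\geq2$,
\[
\bg_{ij}=\gamma_{ij},\qquad \bg_{00}=\gamma_{00}+\gamma_{11}-1,\qquad \bg_{0j}=\sqrt{d_t}\,\gamma_{0j},\qquad \bg_{j0}=\sqrt{d_t}\,\gamma_{j0}.
\]
All these numbers are algebraic integers.
\end{lem}
\begin{proof}
The first formula is clear. For the second, compute the trace of the $U$-block of $\gamma$ in the two bases $e_0,e_1$ and $u_t,\nu_t$.

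Since $\gamma e_j\perp\nu_t$, the $U$-component of $\gamma e_j$ is $\gamma_{0j}e_0+\gamma_{1j}e_1=\bg_{0j}u_t$. This gives the third formula, and also $\bg_{0j}^2=\gamma_{0j}^2+a\gamma_{1j}^2\in\OO$.

For $v\in U$, the $j$-th coordinate of $\gamma v$ is $\langle v,u_t\rangle\bg_{j0}$. Taking $v=e_0,e_1$ gives $\gamma_{j0}=\bg_{j0}/\sqrt{d_t}$ and $\gamma_{j1}=at\,\bg_{j0}/\sqrt{d_t}$. Thus $\bg_{j0}^2=\gamma_{j0}^2+\gamma_{j1}^2/a$, which lies in $\OO$ because $\gamma_{j1}\in m\OO\subset a\OO$.
\end{proof}

\subsection{A common tubular neighborhood}
Let $N=[-1,1]\times L$, with the hyperbolic metric $ds^2+\cosh^2(s)\,g_L$.

\begin{lem}\label{collar}
For every level $m$, every $t\in k$ and every $\gamma\in\Lambda_t\setminus C$, we have $\operatorname{dist}(Y,\gamma Y)>2$. Consequently the map
\[
(s,y)\longmapsto\cosh(s)\,y+\sinh(s)\,u_t
\]
induces an embedding $N\to\Sigma_t$ which is a local isometry.
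\end{lem}
\begin{proof}
Put $v=e_0+te_1\in k^{n+2}$ and
\[
\delta=\bg_{00}=\langle\gamma u_t,u_t\rangle=\langle\gamma v,v\rangle/f(v).
\]
If $\delta=1$, then $f(\gamma v-v)=0$, so $\gamma v=v$ by anisotropy, and $\gamma\in C$. Hence $\delta\neq1$, and $z=(\delta-1)/m$ is a nonzero element of $\OO$ by Lemma~\ref{entries}.

At each non-identity embedding $\sigma$ of $k$, the Cauchy--Schwarz inequality gives $|\delta^\sigma|\leq1$, so $|z^\sigma|<1$. The norm of $z$ is a nonzero integer, so $|z|\geq1$. Therefore $|\delta|\geq m-1\geq4>\cosh2$. Finally, $u_t$ and $\gamma u_t$ are unit normals to $Y$ and $\gamma Y$ in $P_t$, so $|\delta|=\cosh\operatorname{dist}(Y,\gamma Y)$.
\end{proof}

\begin{lem}\label{nonsep}
There is a level $m$ for which $L$ does not separate $\Sigma_0$.
\end{lem}
\begin{proof}
Start at any level $m_0$. Since $\Lambda_0$ is cocompact on $P_0$ and $C$ is not, there is $\gamma\in\Lambda_0\setminus C$. It fixes $\nu_0=e_1$, so $\gamma e_0\neq e_0$. Pass to a multiple $m$ of $m_0$ with $\gamma e_0\not\equiv e_0\bmod m$. From now on $\Lambda_0,\Sigma_0,L$ refer to level $m$.

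Both $\gamma$ and $\rho$ normalize $\Lambda_0$, so they act on $\Sigma_0$ by isometries. No element of $\Lambda_0\gamma$ fixes $e_0$, so $\gamma L\cap L=\emptyset$ by Lemma~\ref{collar} at level $m_0$.

Suppose $L$ separates. Then $\rho$ exchanges its two sides, so each has half the volume of $\Sigma_0$. The same then holds for the sides of $\gamma L$. But $\gamma L$ lies on one side of $L$, so one side of $\gamma L$ contains a neighborhood of the closure of the other side of $L$. It therefore has more than half the volume, a contradiction.
\end{proof}

We fix this level for the rest of the paper.

\section{Nearly geodesic hypersurfaces}\label{sec:nearly}
In this section $M$ need not be arithmetic. Let $\kappa(S)$ be the maximum of the absolute values of the principal curvatures of a hypersurface $S$. We call $S$ \emph{nearly geodesic} if $\kappa(S)<1$.

Let $w(S)$ be the supremum of the radii of the balls contained in the convex hull of $\partial_\infty\ts$, with $w(S)=0$ if there are none. A homotopy moves $\ts$ a bounded distance, and a finite cover does not change it. So $w$ is an invariant of the equivalence class. It vanishes for totally geodesic hypersurfaces.

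\begin{lem}\label{normal}
Suppose $\kappa=\kappa(S)<1$. Let $\ts\to\hs$ be a lift, defined on the universal cover of $S$, with unit normal $\nu$.
\begin{enumerate}
\item The map $E(x,r)=\cosh(r)\,x+\sinh(r)\,\nu(x)$ is a diffeomorphism $\ts\times\R\to\hs$. In particular, $S$ is $\pi_1$-injective.
\item View $r$ as a function on $\hs$. For $c\geq\artanh\kappa$, the sets $\{r\leq c\}$ and $\{r\geq-c\}$ are convex.
\item $w(S)\leq\artanh\kappa$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $g$ be the induced metric on $\ts$, which is complete, and let $A=d\nu$. The pullback of the hyperbolic metric by $E$ is
\[
dr^2+\big|(\cosh r+A\sinh r)\,\cdot\,\big|_g^2\ \geq\ dr^2+(1-\kappa)^2g.
\]
This is a complete Riemannian metric. So $E$ is a covering map, hence a diffeomorphism. A nontrivial element of the kernel of $\pi_1(S)\to\pi_1(M)$ would contradict the injectivity of $E$.

(2) On a level set of $r$, the Hessian of $r$ has eigenvalues
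\[
\frac{\tanh r+\lambda}{1+\lambda\tanh r},
\]
where $\lambda$ runs over the eigenvalues of $A$. These are positive when $r>c$. So on a geodesic segment, $r$ has no interior maximum with value greater than $c$. This proves that $\{r\leq c\}$ is convex, and the other case is symmetric.

(3) By (2), the convex hull of $\partial_\infty\ts$ lies in $\{|r|\leq\artanh\kappa\}$. On a ball of radius $R$, the function $r$ varies by $2R$ along the geodesic $E(x,\cdot)$ through the center. So any ball in the hull has $R\leq\artanh\kappa$.
\end{proof}

\begin{lem}[Criterion for strong filling]\label{filling}
There is $\epsilon=\epsilon(n)>0$ such that every hypersurface $S$ with $\kappa(S)\leq\tanh1$ whose tangent planes are $\epsilon$-dense in $\gm M$ is strongly filling.
\end{lem}
\begin{proof}
Given $v\in T^1\hs$, follow its geodesic for time $1$, and let $B(v)$ be the open half-space beyond the orthogonal hyperplane at that point. Let $D(v)$ be the open disc at infinity of $B(v)$. The unit vectors whose geodesics run from $D(-v)$ to $D(v)$ form an open neighborhood of $v$. By homogeneity, this neighborhood contains the closed $\epsilon$-ball about $v$ for some $\epsilon>0$ independent of $v$.

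Take $p\neq p'$ in $\partial_\infty\hs$ and a unit vector tangent to the geodesic from $p'$ to $p$. By density, it is within $\epsilon$ of a unit normal $v$ to some lift $\ts$. Thus $p\in D(v)$ and $p'\in D(-v)$.

Choose the sign of $r$ so that it increases along $v$. The hyperplane $\partial B(v)$ is tangent to the boundary of the convex set $\{r\leq1\}$, so $r>1$ on $B(v)$. Likewise $r<-1$ on $B(-v)$. In particular $p,p'\notin\partial_\infty\ts$. Each point of $\partial_\infty\hs\setminus\partial_\infty\ts$ has a half-space neighborhood disjoint from $\ts=\{r=0\}$. So the sign of $r$ defines a locally constant function on $\partial_\infty\hs\setminus\partial_\infty\ts$, and it takes different values at $p$ and $p'$.
\end{proof}

\section{Constructions}\label{sec:constr}
\subsection{Cutting and pasting}
Let $t\in k\setminus\{0\}$. By Lemma~\ref{collar}, each of $\Sigma_0$ and $\Sigma_t$ contains a copy of $N$. Cut both manifolds along $\{0\}\times L$. Glue the side $s\leq0$ of each to the side $s\geq0$ of the other, by the identity of $L$. The result is a closed orientable hyperbolic manifold $S_t$. It contains two copies of $N$, which we call its \emph{necks}. It is connected, because $\Sigma_0\setminus L$ is connected by Lemma~\ref{nonsep} and every component of $\Sigma_t\setminus L$ is attached to it.

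We define $\iota_t\colon S_t\to M$ as follows. Outside the necks, use the given totally geodesic immersions of $\Sigma_0$ and $\Sigma_t$. Fix a smooth function $\chi$ which equals $0$ for $s\leq-\frac12$ and $1$ for $s\geq\frac12$. On the neck whose negative half comes from $\Sigma_0$, set
\begin{equation}\label{neck}
\iota_t(s,y)=\cosh(s)\,y+\sinh(s)\,u_{t\chi(s)}.
\end{equation}
On the other neck, replace $\chi(s)$ by $\chi(-s)$. The formula is $C$-equivariant, since $C$ fixes $U$ pointwise, so it defines a map $N\to M$. Near $s=\pm1$ it agrees with the given immersions. Hence $\iota_t$ is smooth.

\subsection{The asymptotically geodesic property}
\begin{prop}\label{geom}
For small $|t|$, the map $\iota_t$ is a $\pi_1$-injective immersion with $w(S_t)>0$. As $t\to0$, both $\kappa(S_t)$ and $w(S_t)$ tend to $0$, and the induced volume of the necks stays bounded.
\end{prop}
\begin{proof}
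Outside the necks, $\iota_t$ is totally geodesic. On each neck, \eqref{neck} is a family of maps from the fixed compact manifold $N$ to $M$, depending smoothly on $t\in\R$. At $t=0$ it is a totally geodesic immersion. So $\iota_t$ is an immersion for small $|t|$, the necks have bounded volume, and $\kappa(S_t)\to0$. Lemma~\ref{normal} gives $\pi_1$-injectivity and $w(S_t)\to0$.

It remains to show that $w(S_t)>0$. For $\tau\in\{0,t\}$, the disjoint walls $\gamma Y$, $\gamma\in\Lambda_\tau$, cut $P_\tau$ into chambers. Let $Q_0\subset P_0$ and $Q_t\subset P_t$ be the chambers adjacent to $Y$ on the sides $s<0$ and $s>0$ respectively. By cocompactness, all points of $P_\tau$ are within a bounded distance of the walls. So $Q_\tau$ is not a half-space, and it has a second boundary wall $Y_\tau\neq Y$.

At $s=0$, formula \eqref{neck} gives $y$ whatever the subscript of $u$ is. So on each of the two cut manifolds, $\iota_t$ is homotopic relative to the boundary to the original totally geodesic immersion. Hence the lift $\ts_t$ extending \eqref{neck} contains all the boundary walls of $Q_0$ and $Q_t$. In particular, the convex hull of $\partial_\infty\ts_t$ contains $Y\cup Y_0\cup Y_t$. The only hyperplane containing $Y\cup Y_\tau$ is $P_\tau$, and $P_0\neq P_t$. So the hull lies in no hyperplane, and has nonempty interior.
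\end{proof}

\subsection{The equidistribution}
\begin{prop}\label{equi}
If $t_i\in k\setminus\{0\}$ and $t_i\to0$, then $\vol(\Sigma_{t_i})\to\infty$ and $S_{t_i}$ equidistributes in $\gm M$.
\end{prop}
\begin{proof}
The lifts of a closed totally geodesic hypersurface are locally finite, so only finitely many of them contain $Y$. Hence each image in $M$ occurs only finitely often among the $\Sigma_{t_i}$. By Theorem~\ref{MS}, their normalized measures $\mu_i$ converge to $\mu$.

The planes tangent to $\Sigma_0$ form a compact $\mu$-null set. Any closed neighborhood $K$ of this set contains the planes tangent to $N\subset\Sigma_{t_i}$ for large $i$, because $u_{t_i}\to u_0$. Thus
\[
\limsup_i\frac{\vol(N)}{\vol(\Sigma_{t_i})}\leq\limsup_i\mu_i(K)\leq\mu(K).
\]
Shrinking $K$ shows that $\vol(\Sigma_{t_i})\to\infty$.

Now $S_{t_i}$ is obtained from $\Sigma_{t_i}$ by removing $N$ and adding $\Sigma_0\setminus N$ and the two necks. All of these have bounded volume. So the normalized measures of $S_{t_i}$ also converge to $\mu$.
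\end{proof}

\subsection{The arithmeticity}
\begin{prop}\label{arith}
The manifold $S_t$ is arithmetic if and only if $d_t=1+at^2$ is a square in $k$. Each alternative occurs for nonzero $t\in k$ arbitrarily close to $0$.
\end{prop}
\begin{proof}
We have $\Sigma_0=\bL_0\backslash\hn$ and $\Sigma_t=\bL_t\backslash\hn$. In both, $N$ is the quotient by $C$ of the same neighborhood of $Y$. So the local inverses of the two projections give an atlas on $S_t$ whose transition maps lie locally in $\bL_0\cup\bL_t$. Compute the holonomy lattice $\Delta$ of $S_t$ from such a chart at a point in the middle of a neck, sent into $Y$. Then
\[
\Delta\subset\langle\bL_0,\bL_t\rangle.
\]
Moreover, for $\tau\in\{0,t\}$, the loops that stay in the part cut from $\Sigma_\tau$ have holonomy in $\bL_\tau$. By Theorem~\ref{GPS}(1), both $\Delta\cap\bL_0$ and $\Delta\cap\bL_t$ are Zariski dense.

Suppose $d_t$ is a square. By Lemma~\ref{entries}, both $\bL_0$ and $\bL_t$ lie in the arithmetic lattice $\SO(f_0,\OO)$. So the lattice $\Delta$ is a finite-index subgroup of $\SO(f_0,\OO)$, and is arithmetic.

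Suppose $d_t$ is not a square and $\Delta$ is arithmetic. By Theorem~\ref{GPS}(2), applied twice, $\bL_0\cap\bL_t$ has finite index in $\bL_t$. For an element $\bg$ of this intersection and $j\geq2$, Lemma~\ref{entries} gives
\[
\bg_{0j}\in k\cap\sqrt{d_t}\,k=\{0\}.
\]
So the cocompact lattice $\bL_0\cap\bL_t$ preserves $Y$, which is impossible.

For the last assertion, let $b\neq0$ be a value of $x^2+ay^2$ on $k^2$. Drawing lines of rational slope through one $k$-point shows that the $k$-points are dense in the ellipse $x^2+ay^2=b$. Those near $(\sqrt b,0)$ give arbitrarily small nonzero $t=y/x$ with $d_t=b/x^2$. Taking $b=1$ gives squares. If $a$ is not a square, taking $b=a$ gives non-squares. If $a$ is a square, then every prime $p\equiv1\bmod4$ is a value of $x^2+ay^2$. Only finitely many primes are squares in $k$, so we can take $b=p$ to be a non-square.
\end{proof}

\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{nonrigid}}
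\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{arith}, choose nonzero $t_i\to0$ in $k$ such that the manifolds $S_i=S_{t_i}$ are all arithmetic, or all non-arithmetic. By Proposition~\ref{geom}, after discarding finitely many terms they are $\pi_1$-injective and asymptotically geodesic, and $0<w(S_i)\to0$. So none is homotopic to a totally geodesic hypersurface. Passing to a subsequence on which $w$ strictly decreases makes them pairwise inequivalent.

They equidistribute by Proposition~\ref{equi}. Since $\gm M$ is compact and $\mu$ has full support, their tangent planes are eventually $\epsilon$-dense. By Lemma~\ref{filling}, all but finitely many are strongly filling, and we discard the others.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nonrigid}]
By Proposition~\ref{equi}, the lattices $\pi_1(S_i)$ have covolumes tending to infinity, so there are infinitely many of each kind. Suppose $\pi_1(S_i)\to\Gamma$ extends to $\SO(n,1)^\circ$. This group is simple, so the extension is injective. By the Karpelevich--Mostow theorem \cite{Mos}, a connected semisimple group of isometries of $\hs$ has a totally geodesic orbit. Here that orbit is a copy of $\hn$. Its boundary contains the limit set $\partial_\infty\ts_i$ of $\pi_1(S_i)$, contradicting $w(S_i)>0$.
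\end{proof}

\section{Asymptotically geodesic hypersurfaces and cubulations}\label{sec:special}
Here $M$ need not be arithmetic. We follow the argument of \cite{AL,Han,HJ}. The only simplification is that Lemmas~\ref{normal} and~\ref{filling} replace the study of converging limit sets.

\begin{theorem}[{\cite[Theorem 1.3]{HJ}}]
Suppose $M$ contains an asymptotically geodesic sequence of pairwise inequivalent hypersurfaces $S_i$. Then $\pi_1(M)$ acts properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex with one orbit of hyperplanes, and is virtually special. Every nearly geodesic hypersurface has a finite cover that embeds in a finite cover of $M$, injectively on integral homology.
\end{theorem}
\begin{proof}
We claim that the tangent planes of $S_i$ are $\epsilon$-dense for large $i$. Otherwise, along a subsequence, they converge in the Hausdorff metric to a compact connected set $Z\neq\gm M$. The bundle $\gm M$ is foliated by the tangent planes of immersed hyperplanes. Since $\kappa(S_i)\to0$, intrinsic geodesics of $S_i$ with their unit normals subconverge to geodesics of $M$ with parallel normals. So $Z$ is a union of leaves. Every leaf is compact or dense \cite{Ra,Sh}. By Theorem~\ref{MS}, $Z$ consists of finitely many compact leaves, and by connectedness it is a single one. For large $i$, the tangent plane map $S_i\to\gm M$ lands in a thin tubular neighborhood of $Z$ and is nearly tangent to the foliation. Its projection to $Z$ is then a local diffeomorphism, hence a covering. So these $S_i$ are all equivalent, a contradiction.

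For nearly geodesic $S$, Lemma~\ref{normal} shows that $\pi_1(S)$ acts cocompactly on the convex set $\{|r|\leq c\}$ and preserves both complementary components. So it is quasiconvex and of codimension $1$. By the claim and the proof of Lemma~\ref{filling}, for a fixed large $i$ any two points at infinity lie on opposite sides of some lift of $S_i$. Under this condition, $\pi_1(M)$ acts properly and cocompactly on Sageev's cube complex dual to these lifts \cite[Theorem 1.4 and its proof]{BW}. Its hyperplanes form one orbit.

A hyperbolic group with such an action is virtually special \cite[Theorem 1.1]{Ag}, and its quasiconvex subgroups are then separable and are virtual retracts \cite{HW}. So a nearly geodesic $S$ has a finite cover $S'$ whose group is a retract of a finite-index subgroup of $\pi_1(M)$. By Lemma~\ref{normal}, $S'$ embeds in $\pi_1(S')\backslash\hs$. By separability, it embeds in an intermediate finite cover $M'$ of $M$ \cite[Lemma 1.4]{Sc}, which we may take deep enough that $\pi_1(M')$ retracts onto $\pi_1(S')$. Both manifolds are aspherical, so the retraction gives a left inverse to $H_*(S';\mathbb{Z})\to H_*(M';\mathbb{Z})$.
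\end{proof}

\end{document}
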